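\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,mathtools,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\leftarrow}
\newcommand{\indep}{\mathrel{\text{$\perp\mkern-10mu\perp$}}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Cov}{Cov}

\title{Faithfulness in Stationary Autoregressions}
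\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constraint-based causal discovery for time series assumes that the
conditional independencies of a stationary process are exactly the
d-separations of its time-unrolled graph. The usual measure-zero
justification does not apply, because stationarity repeats every parameter
infinitely often. We show that for sparse linear autoregressions the matter
is decided by the noise. For smooth noise laws, d-separation is complete for
all graphs if and only if no noise coordinate is Gaussian. Under a further
regularity condition, almost every choice of coefficients is then faithful.
With Gaussian noise, there are very small graphs for which no choice is
faithful.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $\rr^n$-valued stationary time series that solves the
structural vector autoregression (VAR)
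\begin{equation}\label{eq:var}
  X_w(t)=\sum_{(v,w,l)\in E}a_{vwl}\,X_v(t-l)+\eps_w(t),
  \qquad w\in[n]=\{1,\dots,n\},\quad t\in\zz.
\end{equation}
The finite set $E\subseteq[n]\times[n]\times\{0,1,2,\dots\}$ lists the lagged
effects that may be present. The noise variables are mutually independent,
and $\eps_w(t)$ has the same centered law $\nu_w$ at all times. Unrolling $E$
gives the \emph{full time graph} $\cg$. It has the nodes
$(v,t)\in[n]\times\zz$ and an edge $(v,t-l)\to(w,t)$ for each $(v,w,l)\in E$
and each $t$. We call $E$ a \emph{lag pattern} if $\cg$ is acyclic, and we
assume this throughout. It restricts only the effects with lag zero.

For disjoint finite sets of nodes $I,J,K$, write $I\indep J\mid K$ if $X_I$
and $X_J$ are conditionally independent given $X_K$. This holds whenever $K$
d-separates $I$ from $J$ in $\cg$ \cite{Thams,Hochsprung}. The process is
\emph{faithful} if the converse is true for all such triples. The question of
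this paper is whether faithfulness is typical. For finite Gaussian and
discrete Bayesian networks it is \cite{SGS,Meek}: to witness a dependence,
one switches on the edges of one connecting path and switches off the rest.
In \eqref{eq:var} this cannot be done, since an edge can only be switched on
together with all its translates.

To make the question precise we specify the coefficients and the noise. Let
$A(z)$ be the $n\times n$ matrix with entries $A(z)_{wv}=\sum_l a_{vwl}z^l$.
The vector $a\in\rr^E$ is \emph{stable} if $\det(I_n-A(z))\neq0$ for
$|z|\le1$. The stable vectors form an open set $\Theta$ that contains the
origin, and each of them defines a unique stationary solution of
\eqref{eq:var}.

\begin{definition}\label{def:noise}
A centered law on $\rr$ is \emph{smooth} if it has moments of all orders and
a strictly positive $C^\infty$ density with bounded derivatives of all
orders. It is \emph{regular} if it is the convolution of a non-degenerate
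Gaussian with a law $\mu$ such that
$\int e^{\delta x^2}\,\mathrm{d}\mu(x)<\infty$ for some $\delta>0$.
\end{definition}

Regular laws are smooth. They include the Gaussians, the finite Gaussian
mixtures, and every bounded noise with an arbitrarily small Gaussian added to
it. The logistic law is smooth. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
For smooth noise laws $\nu_1,\dots,\nu_n$, statements (i) and (ii) are
equivalent. If the laws are regular, both are equivalent to (iii).
\begin{enumerate}[label=(\roman*),itemsep=0.3em]
\item None of the laws $\nu_1,\dots,\nu_n$ is Gaussian.
\item For every lag pattern on $[n]$ and all disjoint finite sets of nodes
$I,J,K$, the relation $I\indep J\mid K$ holds for all $a\in\Theta$ if and
only if $K$ d-separates $I$ from $J$ in $\cg$.
\item For every lag pattern on $[n]$, the process is faithful for
Lebesgue-almost every $a\in\Theta$.
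\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={draw,circle,minimum size=1cm}]
\node (m) at (0,0) {$-1$};
\node (0) at (2,0) {$0$};
\node[fill=black!20] (1) at (4,0) {$1$};
\node (2) at (6,0) {$2$};
\node[fill=black!20] (3) at (8,0) {$3$};
\draw[->,blue,thick] (m) -- (0);
\draw[->] (0) -- (1);
\draw[->] (1) -- (2);
\draw[->,red,thick] (2) -- (3);
\draw[->,blue,thick] (m) to[bend right=35] (2);
\draw[->,red,thick] (0) to[bend left=35] (3);
\end{tikzpicture}
\caption{Part of the full time graph for the lags $1$ and $3$. Given the
shaded nodes, $0$ and $2$ are connected through a common parent (blue) and
through a collider (red).}
\label{fig:ar}
\end{figure}

\begin{example}\label{ex:ar}
Take $n=1$ and $X(t)=\alpha X(t-1)+\beta X(t-3)+\eps(t)$. Since $\eps(0)$ is
independent of the past, $X(0)\indep X(-2)\mid X(-1),X(-3)$. A scalar
stationary Gaussian process has the same law as its time reversal. With
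Gaussian noise we therefore also have
\begin{equation}\label{eq:ar}
  X(0)\indep X(2)\mid X(1),X(3)
\end{equation}
for all stable $(\alpha,\beta)$. Yet $0$ and $2$ are d-connected given
$\{1,3\}$, as Figure~\ref{fig:ar} shows.

Now let the noise be smooth with density $q$ and variance $\omega$, and put
$h=-(\log q)''$. Proposition~\ref{prop:rule} will show that the joint density
$f$ of $X(0),\dots,X(3)$ satisfies
\[
  \partial_0\partial_2\log f(x)
  =\alpha\beta\,\bigl(\omega\,h(x_0)h(x_2)-h(x_3)\bigr)
  +\text{terms of higher order in }(\alpha,\beta).
\]
The two summands belong to the two colored paths. For Gaussian noise,
$h=1/\omega$ and they cancel. Otherwise $h$ is not constant, they cannot
cancel, and \eqref{eq:ar} fails for small $\alpha=\beta>0$.
\end{example}

Our method is taken from Boege, Drton, Hollering, Lumpp, Misra and Schkoda
\cite{BDHLMS}, who determined the conditional independencies in one snapshot
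of a stationary diffusion. They reduce a connection to a zig-zag of treks.
For a trek, they give all edges the same weight and show that an extreme term
of a covariance minor, as a polynomial in one parameter $\zeta$, survives
cancellation. Example~\ref{ex:ar} shows that covariance minors cannot serve
here. We carry out the lowest-order analysis for a mixed derivative of the
log-density instead, where each zig-zag leaves a record of its colliders.

\begin{remark}[Applied motivation]
Faithfulness to the full time graph is the assumption behind PCMCI
\cite{Runge}, tsFCI \cite{Entner} and LPCMCI \cite{Gerhardus}.
Theorem~\ref{thm:main} justifies it for linear dynamics with regular
non-Gaussian noise. In the Gaussian case, the form of the assumption matters.
Adjacent nodes are generically dependent given every set
(Proposition~\ref{prop:short}). But with one hidden coordinate, the
independencies can indicate the wrong adjacencies for every parameter value
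(Proposition~\ref{prop:latent}). Covariances depend on the noise only through
its variances, so each of our Gaussian counterexamples yields a vanishing
partial correlation under \emph{all} noise laws of finite variance.
\end{remark}

\begin{remark}[Relation to earlier work on faithfulness]
Boeken, Forr\'e and Mooij \cite{Boeken} prove that faithfulness is typical in
broad classes of finite Bayesian networks. Boege, Kubjas, Misra and Solus
\cite{BKMS} show that this remains true for finite Gaussian networks if only
coefficients or only variances are tied, and that it can fail if both are.
For time series, Schamberg and Coleman \cite{Schamberg} treat a particular
family of statements in finite-state chains, and Reiter, Wahl, Gerhardus and
Runge \cite{Reiter} treat independence between entire coordinate processes.
The closest work is by Gonz\'alez-P\'erez \cite{Gonzalez}, who gives
conditions under which a VARMA process is almost surely faithful to its
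infinite graph. We do not use that result and have not compared its
hypotheses with our examples. Example~\ref{ex:ar} shows, however, that no
statement of this kind can cover all lag patterns and all noise laws.
Theorem~\ref{thm:main} identifies exactly which regular laws must be
excluded, and to our knowledge this is new. Time reversibility of Gaussian
series is classical \cite{Weiss}, and its failure under other noise laws was
used for causal inference in \cite{Peters}. Second derivatives of
log-densities are also the tool in the identifiability proof for additive
noise models in \cite{Hoyer}.
\end{remark}

\begin{remark}[Scope]
Some assumption on the noise is needed. If the noise takes the values $\pm1$,
then in a collider $1\to3\ot2$ the variable $X_3$ generically determines
$X_1$ and $X_2$, so that $1\indep2\mid3$. We do not treat non-smooth
densities or heavy tails. For Gaussian noise we classify the scalar lag
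patterns and prove several multivariate results, but we do not describe all
independencies of every pattern.
\end{remark}

Section~\ref{sec:markov} introduces zig-zags, derives a formula for the
densities of finite margins, and recovers the Markov property from it.
Section~\ref{sec:nongauss} proves the zig-zag rule and applies it to
non-Gaussian noise. Section~\ref{sec:gauss} deals with Gaussian noise and
assembles the proof of Theorem~\ref{thm:main}. Two computations are deferred
to Appendix~\ref{app}.

\section{Separation and Implied Conditional Independencies}
\label{sec:markov}

From here on all noise laws are smooth. For a node $u=(v,t)$ we write
$X_u=X_v(t)$ and $\eps_u=\eps_v(t)$, and we call $v(u)=v$ its coordinate and
$t(u)=t$ its time. The density of $\eps_u$ is $q_u$, its variance is
$\omega_u$, and $h_u=-(\log q_u)''$.

\subsection{Graphs}

Each edge of $\cg$ is labeled by an element of $E$. A walk $Z$ may repeat
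nodes and may traverse edges in either direction. We write $|Z|$ for its
number of edges and $a^Z$ for the product of their coefficients, counted with
multiplicity. An interior position on a walk is a \emph{collider} if both
adjacent edges point to it, and a \emph{top} if both point away from it. The
number of colliders is $\col(Z)$.

\begin{definition}
Let $i\neq j$ be nodes outside a finite set $K$. A \emph{zig-zag} between $i$
and $j$ given $K$ is a walk from $i$ to $j$ whose colliders lie in $K$ and
whose other interior nodes lie outside $K\cup\{i,j\}$. Its \emph{heads} are
its colliders, together with each endpoint to which the adjacent edge points.
\end{definition}

We use the standard walk form of d-separation \cite{Shachter}: in an acyclic
directed graph, $I$ and $J$ are d-connected given $K$ if and only if some
$i\in I$ and $j\in J$ are joined by a walk whose colliders lie in $K$ and
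whose other interior nodes do not. Either kind of connection involves only
finitely many nodes, so the equivalence also holds in $\cg$. By passing to a
subwalk, we may take the walk to be a zig-zag.

Fix disjoint finite sets $I,J,K$ with union $W$. A \emph{leg} is a directed
path of positive length that ends in $W$ and has no interior node in $W$.
Draw an \emph{arrow} $u\Rightarrow w$ if $u\notin K$ and there is a leg from
$u$ to $w$. A \emph{chain} is a path of arrows, traversed in either
direction, that leads from $I$ to $J$, repeats no node, and has no interior
node in $I\cup J$. Nodes in $K$ emit no arrows, and nodes outside $W$ receive
none. So the interior nodes of a chain alternate between colliders in $K$ and
tops outside $W$. Replacing each arrow of a chain by a leg gives a zig-zag
with the same heads and tops.

\begin{lemma}\label{lem:shortest}
Let $I=\{i\}$ and $J=\{j\}$. Every shortest zig-zag between $i$ and $j$ given
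$K$ comes from exactly one chain and one choice of legs. In particular, its
colliders are distinct nodes.
\end{lemma}

\begin{proof}
Cutting a zig-zag at its colliders and tops is the only way to decompose it
as described, and it produces legs and a walk of arrows from $i$ to $j$.
Suppose that this walk visits an interior node twice. Then the node is a
collider at both visits or a top at both visits. Deleting the part between
the visits leaves a shorter zig-zag.
\end{proof}

\subsection{Densities of Finite Margins}

The stationary solution of \eqref{eq:var} is the moving average
\begin{equation}\label{eq:ma}
  X_{u'}=\sum_u\psi_{u'u}(a)\,\eps_u .
\end{equation}
Here $\psi_{u'u}(a)$ is the sum of $a^P$ over all directed paths $P$ from $u$
to $u'$, with $\psi_{uu}=1$. It is the coefficient of $z^{t(u')-t(u)}$ in the
$(v(u'),v(u))$ entry of $(I_n-A(z))^{-1}$.

For $w\in W$ and any node $u$, let $\tau_{wu}(a)$ be the sum of $a^P$ over
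the finitely many legs $P$ from $u$ to $w$. For an absolutely summable array
$s=(s_{wu})$, indexed by the pairs that are joined by a leg, and for
$x\in\rr^W$, define
\begin{equation}\label{eq:Phi}
  \Phi(s,x)=\ee\prod_{w\in W}q_w\Bigl(x_w-\sum_{u\in W}s_{wu}x_u
  -\sum_{u\notin W}s_{wu}\eps_u\Bigr).
\end{equation}

\begin{lemma}\label{lem:density}
Every $a_0\in\Theta$ is the center of a ball $B\subseteq\mathbb{C}^E$ with
$\sum_u\sup_{a\in B}|\tau_{wu}(a)|<\infty$ for all $w\in W$. For
$a\in\Theta$, the vector $X_W$ has the strictly positive $C^\infty$ density
$f_a(x)=\Phi(\tau(a),x)$.
\end{lemma}

\begin{proof}
Let $t_0$ be the earliest time in $W$. Only finitely many nodes with
$t(u)\ge t_0$ start a leg. If $t(u)<t_0$, split each leg from $u$ at its last
node $u'$ before time $t_0$. This gives
\begin{equation}\label{eq:split}
  \tau_{wu}=\sum_{u':\,t(u')<t_0}\pi_{wu'}\,\psi_{u'u},
\end{equation}
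where $\pi_{wu'}$ sums over the legs from $u'$ to $w$ whose other nodes all
have time at least $t_0$. Only finitely many of the polynomials $\pi_{wu'}$
are non-zero. If $B$ is small, there is an $r>1$ such that $(I_n-A(z))^{-1}$
is holomorphic and bounded for $|z|\le r$, uniformly over $a\in B$. By
Cauchy's estimate, $\psi_{u'u}$ decays geometrically in $t(u')-t(u)$,
uniformly on $B$. The first claim follows.

In the equation for $X_w$, repeatedly substitute the equations of the nodes
outside $W$ that have time at least $t_0$. This stops after finitely many
steps and leaves each earlier variable $X_{u'}$ with the coefficient
$\pi_{wu'}$. Inserting \eqref{eq:ma} and using \eqref{eq:split}, we get
\[
  X_w=\eps_w+\sum_{u\in W}\tau_{wu}X_u+\sum_{u\notin W}\tau_{wu}\eps_u,
  \qquad w\in W.
\]
The matrix $(\tau_{wu})_{w,u\in W}$ is strictly triangular in a topological
order. Given the noise outside $W$, the map from $\eps_W$ to $X_W$ is thus an
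affine bijection with determinant one, and the conditional density of $X_W$
is the product in \eqref{eq:Phi}. Its expectation is positive, and it is
$C^\infty$ in $x$ because all derivatives of the $q_w$ are bounded.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $W=K\cup\{i,j\}$. Then $i\indep j\mid K$ if and only if
$\partial_i\partial_j\log f_a$ vanishes identically on $\rr^W$.
\end{corollary}

\begin{proof}
All finite margins have positive $C^\infty$ densities. So both statements say
that $\log f_a$ is the sum of a smooth function of $(x_i,x_K)$ and a smooth
function of $(x_j,x_K)$.
\end{proof}

\subsection{Implied Conditional Independencies}

\begin{lemma}\label{lem:factor}
If the arrows $u\Rightarrow w$ with $s_{wu}\neq0$ contain no chain, then
$\Phi(s,x)$ is the product of a function of $(x_I,x_K)$ and a function of
$(x_J,x_K)$.
\end{lemma}

\begin{proof}
Partition the nodes into the connected components formed by these arrows. No
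component meets both $I$ and $J$, since a shortest path between the two sets
would be a chain. Apart from $x_K$, the factor indexed by $w$ in
\eqref{eq:Phi} involves only those $x_u$ and $\eps_u$ for which $u$ lies in
the component of $w$. The noise variables are independent, so the expectation
is a product over the components.
\end{proof}

This recovers the global Markov property of \cite{Thams,Hochsprung} in our
setting.

\begin{proposition}\label{prop:markov}
If $K$ d-separates $I$ from $J$ in $\cg$, then $I\indep J\mid K$ for all
$a\in\Theta$.
\end{proposition}

\begin{proof}
There is no zig-zag between $I$ and $J$, hence no chain. Apply
Lemma~\ref{lem:factor} to $s=\tau(a)$ and use Lemma~\ref{lem:density}.
\end{proof}

\section{Conditional Independence with Non-Gaussian Noise}
\label{sec:nongauss}

We turn to the converse of Proposition~\ref{prop:markov}. If two sets are
d-connected, then so are two of their elements, and dependence of these
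elements implies dependence of the sets. We therefore fix $I=\{i\}$,
$J=\{j\}$ and $W=K\cup\{i,j\}$. Only the conditioning nodes need non-Gaussian
noise.

\begin{theorem}\label{thm:nongauss}
Suppose that $i$ and $j$ are d-connected given $K$ and that $\eps_k$ is
non-Gaussian for every $k\in K$. Then $i\indep j\mid K$ fails for
$a=(\zeta,\dots,\zeta)$ whenever $\zeta>0$ is small enough. If the noise laws
are regular, it fails for almost every $a\in\Theta$.
\end{theorem}

\subsection{Outline of the Proof}

We scale the coefficients by $\zeta$ and expand
$\partial_i\partial_j\log f_{\zeta a}$ at $\zeta=0$. The lowest-order term is
a signed sum over the shortest zig-zags (Section~\ref{sec:rule}). The sign of
a zig-zag depends only on its set of colliders. For non-Gaussian noise,
different sets of colliders give linearly independent functions of $x_K$, so
the sum cannot vanish. Analytic continuation then spreads the dependence from
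one coefficient vector to almost all of them (Section~\ref{sec:cancel}).

\subsection{A Zig-Zag Rule}\label{sec:rule}

The rule holds for all smooth laws, including the Gaussian ones. For a
zig-zag or a chain $Z$, put
\[
  g_Z(x)=(-1)^{\col(Z)}\prod_{u\text{ top of }Z}\omega_u
  \prod_{w\text{ head of }Z}h_w(x_w).
\]

\begin{proposition}[Zig-zag rule]\label{prop:rule}
Let $m$ be the length of a shortest zig-zag between $i$ and $j$ given $K$.
For fixed $a\in\rr^E$ and $x\in\rr^W$, as $\zeta\downarrow0$,
\begin{equation}\label{eq:rule}
  \partial_i\partial_j\log f_{\zeta a}(x)
  =\zeta^m\sum_{\substack{Z\text{ zig-zag}\\ |Z|=m}}g_Z(x)\,a^Z
  +O(\zeta^{m+1}).
\end{equation}
\end{proposition}

The one computation in the proof concerns a single chain. It is carried out
in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $C$ be a chain, and let $s^C$ be the product of the variables $s_{wu}$
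over its arrows $u\Rightarrow w$. The Taylor coefficient of $s^C$ in
$\partial_i\partial_j\log\Phi(s,x)$ at $s=0$ equals $g_C(x)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
We first remove the remote past. Let $U$ be the finite set of nodes outside
$W$ that start a leg of length at most $m$. At most $|E|^l$ directed paths of
length $l$ end in a given node, so
\[
  \sum_{u\notin W\cup U}|\tau_{wu}(\zeta a)|
  \le\sum_{l>m}\bigl(|E|\,\|a\|_\infty\,\zeta\bigr)^l=O(\zeta^{m+1}).
\]
The derivatives of the $q_w$ are bounded, and $\ee|\eps_u|$ is bounded in
$u$. Hence replacing $\tau_{wu}$ by zero for all $u\notin W\cup U$ changes
$\Phi$, $\partial_i\Phi$, $\partial_j\Phi$ and $\partial_i\partial_j\Phi$ by
$O(\zeta^{m+1})$. Since $\Phi$ tends to $\prod_wq_w(x_w)>0$, the left side of
\eqref{eq:rule} also changes by $O(\zeta^{m+1})$.

It remains to study $G(s)=\partial_i\partial_j\log\Phi(s,x)$ as a function of
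the finitely many variables $s_{wu}$ with $u\in W\cup U$. This function is
$C^\infty$ because the noise has moments of all orders. Each
$\tau_{wu}(\zeta a)$ is $O(\zeta)$, so we may replace $G$ by its Taylor
polynomial of degree $m$, again with error $O(\zeta^{m+1})$.

Take a monomial of this polynomial. Its coefficient is unchanged if all
variables that do not occur in it are set to zero. By Lemma~\ref{lem:factor},
the coefficient vanishes unless the monomial is divisible by $s^C$ for some
chain $C$. Substituting $s=\tau(\zeta a)$ turns $s^C$ into
\begin{equation}\label{eq:expand}
  \sum_Z\zeta^{|Z|}a^Z,
\end{equation}
where $Z$ runs over the zig-zags obtained from $C$ by a choice of legs. This
is $O(\zeta^m)$, and so every proper multiple of $s^C$ becomes
$O(\zeta^{m+1})$. Only the monomials $s^C$ themselves can contribute in order
$m$, and their coefficients are given by Lemma~\ref{lem:chain}. A zig-zag of
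length $m$ has at most $m$ legs, and its tops lie in $U$. By
Lemma~\ref{lem:shortest}, it occurs exactly once in the sums
\eqref{eq:expand}, and $g_Z=g_C$ for its chain $C$.
\end{proof}

\subsection{Absence of Cancellation}\label{sec:cancel}

The following lemma, proved in Appendix~\ref{app:analytic}, is the only place
where regularity is used.

\begin{lemma}\label{lem:analytic}
Let the noise laws be regular. If $i\indep j\mid K$ fails for one
$a\in\Theta$, then it fails for almost every $a\in\Theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nongauss}]
Each $h_u$ takes a positive value. Otherwise $\log q_u$ would be convex, and
$q_u$ would not be integrable. Also, $h_u$ is constant only if $\log q_u$ is
quadratic, that is, only if $\eps_u$ is Gaussian.

Choose $x_i$ and $x_j$ with $h_i(x_i)>0$ and $h_j(x_j)>0$. In
\eqref{eq:rule}, take $a=(1,\dots,1)$ and group the shortest zig-zags by
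their sets of colliders. By Lemma~\ref{lem:shortest}, the coefficient of
$\zeta^m$ becomes
\[
  \sum_{S\subseteq K}(-1)^{|S|}\,c_S\prod_{k\in S}h_k(x_k).
\]
Here $c_S$ is a sum of positive numbers, one for each shortest zig-zag with
collider set $S$, and it does not depend on $x_K$. At least one $c_S$ is
positive. So the display is a non-zero polynomial in the quantities
$h_k(x_k)$, of degree at most one in each. Such a polynomial cannot vanish on
a product of two-element sets, and each $h_k$ takes at least two values.
Hence the coefficient of $\zeta^m$ is non-zero at some $x$. For small
$\zeta>0$ the vector $\zeta a$ is stable and
$\partial_i\partial_j\log f_{\zeta a}(x)\neq0$.
Corollary~\ref{cor:criterion} gives the first claim, and
Lemma~\ref{lem:analytic} gives the second.
\end{proof}

\begin{remark}
A finite acyclic graph is a lag pattern with zero lags only, and then
$\Theta=\rr^E$. Our witness has all coefficients equal, and the proof of
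Lemma~\ref{lem:analytic} also applies on any linear subspace that contains
it. With regular non-Gaussian noise, faithfulness thus stays generic under
arbitrary equalities among coefficients and among noise laws. By \cite{BKMS},
this is false for Gaussian noise.
\end{remark}

When all lags equal one, the laws of $X(0)$ form the discrete Lyapunov model
of \cite{Recke}. Join two coordinates $v$ and $w$ in the \emph{equitrek
graph} if $(v,0)$ and $(w,0)$ have a common ancestor in $\cg$. We obtain a
discrete-time counterpart of the main theorem of \cite{BDHLMS}.

\begin{corollary}\label{cor:snapshot}
Let all lags equal one and all noise laws be non-Gaussian. For disjoint
$I,J,K\subseteq[n]$, the relation $X_I(0)\indep X_J(0)\mid X_K(0)$ holds for
all $a\in\Theta$ if and only if $[n]\setminus(I\cup J\cup K)$ separates $I$
from $J$ in the equitrek graph.
\end{corollary}

\begin{proof}
Consider a zig-zag whose endpoints and colliders have time zero. Every node
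on it that is not a head has a directed path to a head, and so has negative
time. Thus both endpoints are heads, and consecutive heads have a common
ancestor. Conversely, a path in the equitrek graph with interior nodes in $K$
yields such a zig-zag. Now apply Proposition~\ref{prop:markov} and
Theorem~\ref{thm:nongauss}.
\end{proof}

\section{Conditional Independence with Gaussian Noise}\label{sec:gauss}

In this section the noise laws are Gaussian with arbitrary positive
variances, except in the closing proof of Theorem~\ref{thm:main}. Call a set
of lags \emph{full} if it has the form $\{g,2g,\dots,pg\}$ with $g\ge1$ and
$p\ge0$. A finite set of positive integers is full exactly when it contains
the difference of any two distinct elements, as one sees by repeatedly
subtracting its minimum.

\begin{theorem}\label{thm:gauss}
Let $E=[n]\times[n]\times S$ for a finite set $S$ of positive lags.
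\begin{enumerate}[label=(\alph*)]
\item If $S$ is full, the process is faithful for almost every $a\in\Theta$.
\item If $S$ is not full and $n=1$, the process is faithful for no
$a\in\Theta$.
\end{enumerate}
\end{theorem}

So unrestricted Gaussian autoregressions are generically faithful, whereas a
scalar autoregression whose lag set is not full is never faithful.

\subsection{Zig-Zags That Do Not Cancel}

\begin{lemma}\label{lem:parity}
Let $Z$ be a shortest zig-zag between $i$ and $j$ given $K$. Suppose that
$\col(Z')\equiv\col(Z)\pmod2$ for every shortest zig-zag $Z'$ with the same
monomial $a^{Z'}=a^Z$. Then $i\indep j\mid K$ fails for almost every
$a\in\Theta$.
\end{lemma}

\begin{proof}
We have $h_u=1/\omega_u>0$. Hence $a^Z$ has a non-zero coefficient in the sum
in \eqref{eq:rule}, and the sum is non-zero for some $a$. Apply
Corollary~\ref{cor:criterion} to $\zeta a$ with $\zeta$ small, and then
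Lemma~\ref{lem:analytic}.
\end{proof}

The two parts of the next result are the adjacency and orientation
faithfulness conditions of Ramsey, Spirtes and Zhang \cite{Ramsey}. In
particular, both hold generically in every Gaussian VAR of order one.

\begin{proposition}\label{prop:short}
For any lag pattern, $i\indep j\mid K$ fails for almost every $a\in\Theta$ in
each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The nodes $i$ and $j$ are adjacent.
\item They are not adjacent, and they are joined by a zig-zag of length two
given $K$ that is not contained in a single coordinate $v$ whose own lags
$\{l:(v,v,l)\in E\}$ fail to be full.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) the shortest zig-zag is unique, so Lemma~\ref{lem:parity}
applies. In case (b), suppose that a zig-zag $i\to k\ot j$, with labels $e$
and $e'$ in this order, has the same monomial as a zig-zag whose middle node
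$u$ is not a collider. Then $u\neq k$, since $k\in K$ and $u\notin K$. Both
labels point into the coordinate $v=v(k)$. The second zig-zag has a head at
an endpoint, say $j$, and so $v(j)=v$. If $i$ is also a head, then $v(i)=v$,
and $v(u)=v$ because $e$ and $e'$ start in the coordinates of $i$ and $j$.
Otherwise the second zig-zag contains $i\to u$, so that $v(u)=v$. The label
of this edge is not $e$, because $u\neq k$. It is therefore $e'$, and
$v(i)=v(j)=v$.

Thus both zig-zags lie in the coordinate $v$. The lags of $e$ and $e'$ differ
by $|t(i)-t(j)|$, which is not an own lag of $v$ since $i$ and $j$ are not
adjacent. So the own lags of $v$ are not full. It follows that the zig-zag in
(b) satisfies the hypothesis of Lemma~\ref{lem:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
(a) Zig-zags stay in one residue class of times modulo $g$, so we may assume
$S=\{1,\dots,p\}$. There are countably many triples $(i,j,K)$, and it
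suffices to treat one d-connected triple.

First let $t(i)<t(j)$. Delete the colliders from a zig-zag $Z$ to get a
sequence $i=u_0,u_1,\dots,u_r=j$ of nodes outside $K$, in which consecutive
times differ by at most $p$. Let $l$ be the first index with
$t(u_l)\ge t(j)-p$. Then $t(u_l)<t(j)$, so $l<r$. Keep those of
$u_0,\dots,u_l$ that are strictly later than all their predecessors, and
append $j$. The result is a directed path that avoids $K$ and has length at
most $r=|Z|-\col(Z)$. Hence shortest zig-zags have no colliders, and
Lemma~\ref{lem:parity} applies.

Now let $t(i)=t(j)$. The two nodes lie in different coordinates and have the
same parents and children. If a zig-zag of length two exists, we use
Proposition~\ref{prop:short}. Otherwise all their parents lie in $K$. Every
zig-zag $Z$ then has edges pointing out of both endpoints, so it has a
collider. Suppose it has at least two. Let $P$ be the shorter of its first
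and last legs. Starting $P$ from the other endpoint gives a second leg, and
the two form a zig-zag of length $2|P|<|Z|$. Hence shortest zig-zags have
exactly one collider, and Lemma~\ref{lem:parity} applies again.

(b) Choose $l<l'$ in $S$ with $d=l'-l\notin S$. By \eqref{eq:var}, $X(0)$ and
$X(-d)$ are independent given $(X(-k))_{k\in S}$. The autocovariance function
is even, so $X(0)$ and $X(d)$ are independent given $(X(k))_{k\in S}$. But
$0\to l'\ot d$ is a zig-zag given $S$.
\end{proof}

\subsection{Exact Cancellation in Several Coordinates}

Gaussian unfaithfulness is not only an effect of time reversal. In the next
example the reversed statement is not a d-separation either, and the
conditioning set lies in the past of the later variable.

\begin{proposition}\label{prop:latent}
Let $U(t)=\eps_U(t)$ and
\[
  Y(t)=\alpha Y(t-1)+\beta U(t-1)+\gamma U(t-3)+\eps_Y(t).
\]
For all stable coefficients, $Y(1)\indep Y(4)\mid Y(0),Y(2)$. However, no set
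of $Y$-nodes d-separates $Y(1)$ from $Y(4)$.
\end{proposition}

\begin{proof}
The variables $N(t)=Y(t)-\alpha Y(t-1)$ have equal variances. They are
uncorrelated at distinct times, except for a constant covariance at distance
two. It follows that $R=N(1)-\alpha N(2)$ is uncorrelated with each of the
variables
\[
  \alpha N(2k-1)+N(2k)=Y(2k)-\alpha^2Y(2k-2),\qquad k\in\zz.
\]
So $R$ is independent of the values of $Y$ at even times. The independence
now follows from the identity
\[
  Y(1)=\alpha Y(0)+\frac{R+\alpha\,(Y(2)-\alpha^2Y(0))}{1+\alpha^2}.
\]
If a set of $Y$-nodes contains $Y(2)$ or $Y(3)$, then the path
$Y(1)\to Y(2)\ot U(1)\to Y(4)$ is d-connecting. If it contains neither, then
$Y(1)\to Y(2)\to Y(3)\to Y(4)$ is d-connecting.
\end{proof}

When $U$ is hidden, $Y(1)$ and $Y(4)$ are therefore adjacent in the maximal
ancestral graph \cite{RS}. The rule that removes an edge when some observed
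set makes its endpoints independent, on which algorithms of FCI type are
built, removes this edge for every parameter value.

Nor does it help to restrict to order one with all self-loops present, the
discrete-time version of the graphs in \cite{BDHLMS}.

\begin{proposition}\label{prop:loops}
Take five coordinates with all self-loops, the edges
$Z_0\to Z_1\to Z_2\to Z_3\to Y$ and the edge $Z_0\to Y$, all with lag one.
The process is faithful for no $a\in\Theta$.
\end{proposition}

\begin{proof}
Put $D_t^k=Z_k(t+k)$ and $D_t=(D_t^0,\dots,D_t^3)$. The equations for the
$Z_k$ express $D_t$ linearly through $D_{t-1}$ and the noise at the nodes of
$D_t$. So $(D_t)$ is a stationary Gaussian Markov chain, independent of
$\eps_Y$, and
\[
  Y(t)=\alpha Y(t-1)+\beta D_{t-1}^0+\gamma D_{t-4}^3+\eps_Y(t).
\]
Let $L$ consist of $Y(0)$ and the nodes of $D_t$ for
$t\in\{-3,-2,-1,0,2,4\}$, and condition on $X_L$. The variable $Y(0)$ depends
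only on the $D_t$ with $t<0$ and the $\eps_Y(t)$ with $t\le0$. Hence $D_1$,
$D_3$, $(D_5,D_6)$ and $\eps_Y(1),\dots,\eps_Y(7)$ are conditionally
independent, and $D_1$ and $D_3$ have the same conditional covariance matrix.
Let $N_t=\beta D_t^0+\alpha\eps_Y(t)+\eps_Y(t+1)$. Up to linear functions of
$X_L$,
\[
  Y(2)=N_1,\qquad Y(4)=\alpha^2N_1+N_3,\qquad
  Y(7)=\alpha^3Y(4)+\gamma\,(\alpha^2D_1^3+D_3^3)+T,
\]
where $T$ is linear in $D_5$, $D_6$, $\eps_Y(5)$, $\eps_Y(6)$ and
$\eps_Y(7)$. The pairs $(N_1,D_1^3)$ and $(N_3,D_3^3)$ are conditionally
independent with equal covariance matrices. Therefore $R=N_1-\alpha^2N_3$ is
conditionally uncorrelated with $Y(4)$ and $Y(7)$. Since
$(1+\alpha^4)N_1=R+\alpha^2(\alpha^2N_1+N_3)$, we conclude that
$Y(2)\indep Y(7)\mid X_L,Y(4)$. But the path
\[
  Y(2)\ot Z_0(1)\to Z_1(2)\to Z_2(3)\to Z_3(4)\to Y(5)\to Y(6)\to Y(7)
\]
has no collider and avoids the conditioning set.
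\end{proof}

Finally, Corollary~\ref{cor:snapshot} is false for Gaussian noise. The
mechanism is the product form of the autocorrelations in multiplicative
seasonal models \cite{BJ}.

\begin{proposition}\label{prop:snapshot}
Take seven coordinates with the edges $Y\to P\to Q\to Y$, $U\to Y$, $U\to P$
and $Y\to Z_1\to Z_2\to Z_3$, all with lag one. Then
$Q(0)\indep Z_3(0)\mid Y(0)$ for all $a\in\Theta$, although $Q$ and $Z_3$ are
adjacent in the equitrek graph.
\end{proposition}

\begin{proof}
Substituting around the cycle gives $Y(t)=\alpha Y(t-3)+N(t)$ with
$|\alpha|<1$, where $N(t)$ is a fixed linear combination of $U(t-1)$,
$U(t-3)$, $\eps_P(t-2)$, $\eps_Q(t-1)$ and $\eps_Y(t)$. The $N(t)$ are
uncorrelated at distinct times, except at distance two. For $k\ge0$, both
$\Cov(Y(0),N(-3k))$ and $\Cov(Y(-2),N(-3k))$ are therefore constant multiples
of $\alpha^k$, and the first constant is positive. The variable $Q(0)$ is a
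linear combination of $Y(-2)$, $U(-2)$, $\eps_P(-1)$ and $\eps_Q(0)$, and the
last three occur in no $N(-3k)$. So for a suitable $\lambda$, the variable
$Q(0)-\lambda Y(0)$ is independent of all $N(-3k)$ with $k\ge0$ and of the
noise of $Z_1,Z_2,Z_3$. These determine $Y(0)$ and $Z_3(0)$, which proves the
independence. The node $U(-6)$ is an ancestor of $Q(0)$ through $Y(-5)$, and
of $Z_3(0)$ through $P(-5)$.
\end{proof}

It remains to collect the pieces of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Proposition~\ref{prop:markov} and the first claim of
Theorem~\ref{thm:nongauss} give (ii). If the laws are regular, the second
claim shows that each d-connected triple $(i,j,K)$ is independent only on a
null set of coefficients. There are countably many triples, so (iii) follows.

Conversely, let $\nu_v$ be Gaussian and take $E=\{(v,v,1),(v,v,3)\}$. The
coordinate $X_v$ is then the process of Example~\ref{ex:ar}. It satisfies
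\eqref{eq:ar} for all $a\in\Theta$ without the corresponding d-separation, so
both (ii) and (iii) fail.
\end{proof}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

Let $w_1,\dots,w_r$ be the heads of $C$ in order from $i$ to $j$, and let
$u_l$ be the top between $w_l$ and $w_{l+1}$. Either $i=w_1$, or the chain
starts with $i\Rightarrow w_1$, in which case we call $i$ a \emph{tail}. The
same alternative holds for $j$ and $w_r$. Write $\alpha_l$ and $\beta_{l+1}$
for the variables of the arrows $u_l\Rightarrow w_l$ and
$u_l\Rightarrow w_{l+1}$. Write $\sigma$ and $\sigma'$ for the variables of
the arrows out of $i$ and $j$, when these nodes are tails. Abbreviate
$q_l=q_{w_l}$ and $\ell_l=\log q_l$.

Set all other variables to zero. Up to summands that depend on a single $x_w$
and not on $s$, the function $\log\Phi$ then equals
\[
  \Lambda(y)=\log\ee\prod_{l=1}^r
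  q_l\bigl(y_l-\beta_l\,\eps_{u_{l-1}}-\alpha_l\,\eps_{u_l}\bigr).
\]
The terms with $\beta_1$ and $\alpha_r$ are omitted, and $y_l=x_{w_l}$, except
that $\sigma x_i$ is subtracted from $y_1$ if $i$ is a tail and $\sigma'x_j$
is subtracted from $y_r$ if $j$ is a tail.

We want the coefficient of a square-free monomial, so we compute with Taylor
series modulo the squares of the variables. Let $D_l=\partial/\partial y_l$
and $\gamma_l=\omega_{u_l}\alpha_l\beta_{l+1}$. The $\eps_{u_l}$ are
independent and centered, and
\[
  \ee\,(1-\alpha_l\eps_{u_l}D_l)(1-\beta_{l+1}\eps_{u_l}D_{l+1})
  =1+\gamma_lD_lD_{l+1}.
\]
Hence $\Lambda=\log Q_r$, where $Q_1=q_1(y_1)$ and
\[
  Q_{l+1}=(1+\gamma_lD_lD_{l+1})\bigl(Q_l\,q_{l+1}\bigr)
  =Q_l\,q_{l+1}\,\bigl(1+\gamma_l\,\ell_{l+1}'\,D_l\log Q_l\bigr).
\]
Since $\gamma_l^2=0$, taking logarithms gives
\[
  \log Q_{l+1}=\log Q_l+\ell_{l+1}+\gamma_l\,\ell_{l+1}'\,D_l\log Q_l .
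\]
Let $\lambda_l$ be the coefficient of $\gamma_1\cdots\gamma_{l-1}$ in
$\log Q_l$. Then $\lambda_1=\ell_1$ and
$\lambda_{l+1}=\ell_{l+1}'D_l\lambda_l$. So
$\lambda_r=\ell_1'\ell_2''\cdots\ell_{r-1}''\ell_r'$ for $r\ge2$, and for
every $r\ge1$,
\[
  D_1D_r\lambda_r=\prod_{l=1}^r\ell_l''(y_l)=(-1)^r\prod_{l=1}^rh_{w_l}(y_l).
\]
If $i$ is a head, then $\partial_i$ acts as $D_1$. If $i$ is a tail, then
extracting the coefficient of $\sigma$ acts as $-x_iD_1$, and applying
$\partial_i$ afterwards leaves $-D_1$. The same holds for $j$ with $D_r$.
With $b$ the number of tails, the coefficient of $s^C$ in
$\partial_i\partial_j\log\Phi$ is therefore
\[
  (-1)^{r+b}\prod_{l=1}^{r-1}\omega_{u_l}\prod_{l=1}^rh_{w_l}(x_{w_l}).
\]
This equals $g_C(x)$, because $r=\col(C)+2-b$. \qed

\subsection{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}

The set $\Theta$ is connected. Indeed, multiplying each $a_{vwl}$ by $\rho^l$
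with $\rho\in[0,1]$ replaces $A(z)$ by $A(\rho z)$ and preserves stability.
At $\rho=0$ only coefficients with lag zero remain. All such vectors are
stable, since $A(0)$ is nilpotent, and they form a linear space.

By Corollary~\ref{cor:criterion}, there is an $x$ such that the function
\[
  \Delta(a)=f_a(x)\,\partial_i\partial_jf_a(x)
  -\partial_if_a(x)\,\partial_jf_a(x)
\]
is not identically zero on $\Theta$, and $i\indep j\mid K$ fails wherever
$\Delta(a)\neq0$. A non-zero real-analytic function on a connected open set
vanishes only on a Lebesgue null set \cite{Mityagin}. So it suffices to show
that $f_a(x)$ and its first two derivatives in $x$ are real-analytic in $a$.

Each $q_w$ is a mixture of translates of one Gaussian density. It therefore
extends to an entire function with
$|q_w(z)|\le c\exp(c\,(\operatorname{Im}z)^2)$ for some constant $c$. By
Cauchy's estimate, $q_w'$ and $q_w''$ obey such a bound too. Fix
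$a_0\in\Theta$ and $\delta\in(0,1)$. By Lemma~\ref{lem:density} and dominated
convergence, there is a complex ball $B$ around $a_0$ for which the numbers
\[
  \theta_u=\max_{w\in W}\,\sup_{a\in B}|\tau_{wu}(a)-\tau_{wu}(a_0)|
\]
have sum at most $\delta$. Almost surely, the series
$\sum_{u\notin W}\tau_{wu}(a)\eps_u$ converge uniformly on $B$. So the
product in \eqref{eq:Phi}, evaluated at $s=\tau(a)$, is holomorphic on $B$,
and so are its derivatives in $x$.

The numbers $\tau_{wu}(a_0)$ are real. Hence the argument of each $q_w$ has
imaginary part at most $\|x\|_\infty+M$ in absolute value, where
$M=\sum_{u\notin W}\theta_u|\eps_u|$. The product and its first two
derivatives in $x$ are thus bounded on $B$ by $c'\exp(c'M^2)$, with $c'$
independent of $\delta$. Jensen's inequality gives
\[
  \ee\exp(c'M^2)\le\max_{v\in[n]}\ee\exp\bigl(c'\delta^2\eps_v(0)^2\bigr).
\]
The right side is finite for small $\delta$, because a regular law is a
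convolution of two sub-Gaussian laws. An expectation of holomorphic functions
with an integrable uniform bound is holomorphic. So $\Delta$ is real-analytic
near $a_0$. \qed

\end{document}
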